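\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\opt}{opt}
\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1.}}

\title{Online clustering at the offline price:\\ Lossless reductions for $k$-means and $k$-median}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online $k$-means clustering, an algorithm announces $k$ centers, then sees a point from the unit ball of $\R^d$, and pays the squared distance from this point to the nearest center. Its total loss is compared with the cost $\opt$ of the best $k$ centers in hindsight. We show that the best ratio achievable in polynomial time in this model equals the best ratio achievable offline. Every $\alpha$-approximation algorithm can be turned into an online algorithm with expected loss at most $(1+\eps)\alpha\cdot\opt+\Delta$ on every sequence. For fixed $\eps$, the term $\Delta$ is polynomial in $k$, and it depends neither on the dimension nor on the length of the sequence. The same holds for $k$-median.

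The offline algorithm is used as a black box, and the overhead in round $t$ is linear in $d$ and polynomial in $k$ and $\log t$. This gives ratio $3+\ln 2+\eps$ for online $k$-means in polynomial time, and ratio $1+\eps$ if either $k$ or $d$ is constant. Earlier algorithms needed time exponential in $k$, used more than $k$ centers, or lost a further constant factor.

Our method divides space into polynomially many cells, inside which the cost of the unknown optimal solution is nearly affine. We learn these affine functions from the real input and from artificial instances that we submit to the offline algorithm.
\end{abstract}

\section{Introduction}\label{sec:intro}

A clustering is often applied to data that did not exist when it was computed. A vector quantizer encodes the next block of a signal with a codebook built from earlier blocks. A search index files a new document under one of the representatives it already has. A service places its facilities before it knows where the next request will come from. In each case the centers may be revised over time, and their quality is measured on the points that arrive afterwards.

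If all points are drawn independently from one distribution, it is enough to cluster the points seen so far. For a source that drifts or repeats itself, this can fail. Even with an exact solver, always using the optimal clustering of the past can cost a constant amount per point more than a single fixed clustering would~\cite{CGKR21}. Dasgupta~\cite{Das08} proposed to study $k$-means without statistical assumptions, in the manner of online learning, and asked for a good algorithm in this model. The algorithm commits to $k$ centers before each point is revealed, and it is compared with the best fixed centers for the whole sequence.

Such an algorithm faces two difficulties. It does not know the future, and the problem is hard to approximate even when the input is known. Each of them has been studied at length. Multiplicative weights deal with the first if we can afford to list all solutions, and there is a long series of approximation algorithms for the second. The two kinds of methods are hard to combine. An approximation algorithm only promises a small sum of costs on the instance that it is given. It may serve individual points very badly, and the next input point may be one of them.

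In this paper, we show that the online problem admits the same approximation ratios as the offline problem. Our main result is a reduction that takes an arbitrary $\alpha$-approximation algorithm for Euclidean $k$-means or $k$-median and yields an online algorithm with ratio $(1+\eps)\alpha$. The online algorithm never uses more than $k$ centers. Its additional loss is bounded by a constant, in the sense that the bound is independent of the number of rounds and of the dimension. The reduction does not look inside the offline algorithm, so any later improvement of the offline ratio carries over. A simple reduction in the other direction shows that no better ratio is possible.

Section~\ref{sec:results} states the results precisely and compares them with earlier work, once the model has been defined.

\section{Preliminaries}\label{sec:prelim}

We begin with notation and two standard tools.

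\paragraph{Distances and norms}
All norms are Euclidean, all balls are closed, and $B$ is the unit ball of $\R^d$. For a finite set $C$ we write $\dist(x,C)=\min_{c\in C}\norm{x-c}$. The exponent $z\in[1,2]$ is fixed throughout. For $a,b\ge0$ we have $(a+b)^z\le2(a^z+b^z)$ and $(a+b)^{z/2}\le a^{z/2}+b^{z/2}$. The concave function $q\mapsto q^{z/2}$ lies below its tangents, that is,
\begin{equation}\label{eq:tangent}
q^{z/2}\le Q^{z/2}\Big(1-\frac z2+\frac z2\cdot\frac qQ\Big)\qquad\text{for all } q\ge0,\ Q>0 .
\end{equation}

\paragraph{Model of computation}
We count operations on real numbers at unit cost. These include roots, exponentials, logarithms, and drawing a uniform or Gaussian random number.

\paragraph{Online gradient ascent}
Let $K$ be a compact convex set of diameter at most $D$, and let $L,M>0$. A \emph{gradient step} from $u\in K$ for a concave function $f$ adds $D/(L\sqrt M)$ times a supergradient of $f$ at $u$ and projects the result onto $K$.

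\begin{theorem}[\cite{Zin03}]\label{thm:oga}
Let $u^1\in K$, and let $u^{s+1}$ be obtained from $u^s$ by a gradient step for a concave function $f^s$, which may depend on $u^1,\dots,u^s$. If all supergradients that are used have norm at most $L$, then for every $u\in K$,
\[
\frac1M\sum_{s=1}^M\big(f^s(u)-f^s(u^s)\big)\le \frac{DL}{\sqrt M}.
\]
\end{theorem}

\paragraph{Sign sketches}
Let $\xi_1,\dots,\xi_m$ be independent standard Gaussian vectors in $\R^d$. The \emph{sketch} of $u\in\R^d$ is the vector of the signs of $\ip{\xi_1}{u},\dots,\ip{\xi_m}{u}$, where zero counts as positive. If two nonzero vectors form the angle $\phi$, their sketches differ in each position independently with probability $\phi/\pi$~\cite{GW95,Cha02}. Hoeffding's inequality gives the following.

\begin{lemma}\label{lem:sketch}
For two fixed nonzero vectors with angle $\phi$, the fraction of positions in which their sketches differ is within $\delta$ of $\phi/\pi$ with probability at least $1-2e^{-2m\delta^2}$.
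\end{lemma}

\subsection{Offline Clustering}\label{sec:offline}

We treat $k$-median ($z=1$) and $k$-means ($z=2$) together.

\begin{definition}[$(k,z)$-clustering]
Given points $x_1,\dots,x_n$ in a Euclidean space and weights $w_1,\dots,w_n>0$, find a set $C$ of at most $k$ points of this space that minimizes $\sum_i w_i\dist^z(x_i,C)$. The minimum is denoted by $\opt$. An \emph{$\alpha$-approximation algorithm} returns a set of at most $k$ points whose cost is at most $\alpha\cdot\opt$ with probability at least $1/2$.
\end{definition}

We regard $\alpha\ge1$ as a constant. The $k$-means problem is APX-hard~\cite{ACKS15}. It has polynomial-time approximation schemes for constant $k$~\cite{KSS10} and for constant $d$~\cite{FRS16,CKM16}. In general, the best ratio we know of is $3+\ln2+\eps$~\cite{ACC26}. The $k$-median problem also has an approximation scheme for constant $k$~\cite{KSS10}. At a loss of $1+\eps$, its centers can be restricted to polynomially many candidates~\cite{BHI02}, so algorithms for general metrics apply. These achieve $2+\eps$~\cite{CGL25}, and a recent preprint gives $1+2/e+\eps$~\cite{Ope26}.

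\subsection{Online Clustering}\label{sec:online}

In the online problem, each point is served by centers that were chosen before it was seen.

\begin{definition}[Online $(k,z)$-clustering, \cite{Das08,CGKR21}]
In round $t=1,2,\dots$ the algorithm outputs a set $C_t\subset\R^d$ of at most $k$ centers and then receives a point $x_t\in B$. Its \emph{loss} after $T$ rounds is $\sum_{t=1}^T\dist^z(x_t,C_t)$. We write $\opt$ for the optimal cost of $x_1,\dots,x_T$ with unit weights.
\end{definition}

The sequence is arbitrary but fixed in advance, and $T$ is not known to the algorithm. We discuss adaptively chosen and unbounded sequences in Section~\ref{sec:extensions}. Every guarantee needs an additive term of order $k$. Indeed, $k$ random unit vectors have $\opt=0$, while any algorithm has expected loss at least $1-k/d$ on each of them.

Cohen-Addad, Guedj, Kanade and Rom~\cite{CGKR21} obtained loss $(1+\eps)\opt+\tilde O(k\sqrt{d^3T})$ for $k$-means in the unit cube, in time exponential in $kd$. They also showed that an efficient algorithm with small regret would solve the offline problem almost exactly. Gogate, Lu, Woodruff and Zhou~\cite{GLWZ26} recently removed $d$ from the exponent by a random projection. Their running time is exponential in $k$, and their bound contains the additive terms $O(\eps T)$ and $\tilde O(\sqrt{kT}/\eps)$.

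Polynomial running time has been achieved with weaker guarantees. Bhattacharjee, Imola, Moshkovitz and Dasgupta~\cite{BIMD23} use $O(k\log^6T)$ centers. Their $k$-means loss is $O(\opt+\Lambda)$, where
\[
\Lambda=\sum_{t=2}^T\dist^2(x_t,\{x_1,\dots,x_{t-1}\}),
\]
and they do not need the points to be bounded. For $k$-median, one can learn a fractional solution and round it. Fotakis, Piliouras and Skoulakis~\cite{FPS21} do this in a finite metric that is known in advance. Hebbar, Ge, Kumar and Panigrahi~\cite{HGKP25} do it in an unknown metric, for a variant in which the points arrive in batches. Both obtain a constant ratio, which includes the loss of the rounding scheme, and an additive term that grows at least as $\sqrt T$. General transformations from offline to online clustering are known when the points arrive in random order~\cite{DY23,SY26}.

\subsection{Our results and closely related work}\label{sec:results}

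Let $\eps\in(0,1/2]$. From any $\alpha$-approximation algorithm for $(k,z)$-clustering, we construct in Theorem~\ref{thm:main} an online algorithm that satisfies
\[
\E\sum_{t=1}^T\dist^z(x_t,C_t)\le(1+\eps)\,\alpha\cdot\opt+\Delta,
\qquad \Delta=(k/\eps)^{O(\eps^{-4/z})},
\]
for every sequence and every $T$. For fixed $\eps$, this yields polynomial-time online algorithms with additive term $k^{O(1)}$ and ratio
\begin{itemize}
\item $3+\ln2+\eps$ for $k$-means,
\item $2+\eps$ for $k$-median, or $1+2/e+\eps$ using~\cite{Ope26},
\item $1+\eps$ for both problems when $k$ is constant and $d$ is arbitrary,
\item $1+\eps$ for $k$-means when $d$ is constant and $k$ is arbitrary.
\end{itemize}
The infimum of the polynomial-time ratios is the same online and offline (Corollary~\ref{cor:threshold}). The guarantee extends to adaptive adversaries. For $k$-means on unbounded inputs it holds with additive term $k^{O(1)}\Lambda$, still with only $k$ centers. The degree of $\Delta$ in $k$ is large, so the earlier bounds can be better on short sequences.

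Our proof builds on a principle of Kakade, Kalai and Ligett~\cite{KKL09}, refined in~\cite{Gar17,HHLL18} and related to the decomposition method of Carr and Vempala~\cite{CV02}. The learner keeps a guess for the cost vector of the best solution. With an approximation algorithm it can either find a distribution over solutions that is within a factor $\alpha$ of the guess, or find a direction in which the guess can be improved. These results concern losses that are linear in an explicitly given vector. Clustering has this form only if there is one coordinate for each possible input point, and in $\R^d$ this takes exponentially many coordinates.

We avoid this as follows. A sketch with $O(\log k)$ bits essentially determines the distances from a point to $k$ fixed centers, a fact that is also used in~\cite{GLWZ26}. We group the points by their sketches into polynomially many \emph{cells}. A cell is a large, high-dimensional set, and the centers that the algorithm plays depend on the sketch, so we cannot treat a cell as a single point. However, the loss of \emph{every} solution is bounded by a concave function on the cell, and the loss of the \emph{optimal} solution is close to an affine function that dominates its concave function. Concavity lets us check a distribution against all possible next points in polynomial time. The affine functions are what we learn.

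To check a distribution, we submit points that carry an additive constant in their squared distance to every center. Additive constants of this kind were introduced into coresets by Feldman, Schmidt and Sohler~\cite{FSS13}, and Sohler and Woodruff~\cite{SW18} attach one to each point in order to handle $k$-median. The scales of the cells are chosen by a variant of Meyerson's rule for online facility location~\cite{Mey01}. Together with multiplicative updates, this keeps all errors proportional to $\opt$, up to a term that does not grow with $T$.

\section{Learning Concave Losses with an Approximation Oracle}\label{sec:learn}

We first solve an abstract problem that makes no reference to clustering. Let $\CC$ be a nonempty set of solutions, let $\gamma,\eta\in(0,1/2]$ and $H\ge1$, and put $Y=(1-\gamma)B$.

\begin{definition}[Cells and oracles]\label{def:cell}
A \emph{cell} $i$ consists of a number $\rho_i>0$ and a function $g_i:B\times\CC\to[0,\infty)$ that is concave in its first argument and satisfies
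\[
\rho_i\le g_i(y,C)\le H\qquad\text{for all } y\in Y,\ C\in\CC .
\]
An \emph{$\alpha$-oracle} receives a finite set $I$ of cells, with a weight $w_i>0$ and a point $y_i\in Y$ for each $i\in I$. It returns some $C\in\CC$. With probability at least $1/2$ the answer is \emph{correct}, which means that $\sum_i w_ig_i(y_i,C)\le\alpha\sum_iw_ig_i(y_i,C')$ for all $C'\in\CC$.
\end{definition}

We assume that values and supergradients of $g_i(\cdot,C)$ can be evaluated at points of $Y$. In round $t$ the learner is told a finite set $I_t$ of \emph{live} cells and outputs $C_t\in\CC$. It then receives $i_t\in I_t$ and $y_t\in Y$ and pays $g_{i_t}(y_t,C_t)$. The sequence $(I_t,i_t,y_t)$ does not depend on the random choices of the learner.

We compare the learner with affine upper bounds on the loss of a fixed solution.

\begin{definition}[Majorants]
Let $C^*\in\CC$. A \emph{majorant} for $C^*$ in cell $i$ is an affine function $h_i^*(y)=A_i+\ip{u_i}{y}$ with $h_i^*(y)\ge g_i(y,C^*)$ for all $y\in B$.
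\end{definition}

A majorant is non-negative on $B$ and is at least $\rho_i$ at the origin. Therefore
\begin{equation}\label{eq:majorant}
\norm{u_i}\le A_i,\qquad \rho_i\le A_i,\qquad \gamma A_i\le h_i^*(y)\le 2A_i\quad\text{for } y\in Y .
\end{equation}

\subsection{Estimates and Their Updates}

For each cell, the learner stores a state $(b_i,\theta_i)\in\R\times\R^d$, which is initially zero. The state defines a positive number and an affine function,
\[
\Psi_i=\rho_i\exp\Big(b_i+\sqrt{1+\norm{\theta_i}^2}\Big),
\qquad
h_i(y)=\Psi_i\cdot\bigg(1+\frac{\ip{\theta_i}{y}}{\sqrt{1+\norm{\theta_i}^2}}\bigg).
\]
We think of $h_i$ as the current estimate of $h_i^*$. Note that $\gamma\Psi_i\le h_i(y)\le2\Psi_i$ on $Y$. To \emph{shift} cell $i$ by $\lambda$ at $y$ means to add $(\lambda,\lambda y)$ to its state. This is a form of multiplicative weights on the second-order cone; see~\cite{CLPV23} for a related update.

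\begin{lemma}\label{lem:shift}
Let $y\in Y$ and $0\le\lambda\le\eta$, and let $h_i$ be the estimate before the shift.
\begin{enumerate}
\item A shift by $\lambda$ at $y$ increases $\Psi_i$ by at most $e^{2\eta}\lambda h_i(y)$.
\item A shift by $-\lambda$ at $y$ decreases $\Psi_i$ by at least $e^{-2\eta}\lambda h_i(y)$.
\end{enumerate}
In the first case $\ln\Psi_i$ increases, and in the second case it decreases, by an amount in $[\gamma\lambda,2\lambda]$.
\end{lemma}

\begin{proof}
For real $s$, let $\varphi(s)$ be the value of $\Psi_i$ after a shift by $s$ at $y$. Put $\nu(s)=\sqrt{1+\norm{\theta_i+sy}^2}$ and $\tau=\nu'=\ip{\theta_i+sy}{y}/\nu$. Then $|\tau|\le\norm y\le1-\gamma$ and $\varphi'=(1+\tau)\varphi$. This proves the claim about $\ln\Psi_i$ and shows that $\varphi'(0)=h_i(y)$. Moreover, $\tau'=(\norm y^2-\tau^2)/\nu\le1-\tau^2$, and so
\[
(\ln\varphi')'=1+\tau+\frac{\tau'}{1+\tau}\le2 .
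\]
Hence $\varphi'(s)\le e^{2\eta}h_i(y)$ and $\varphi'(-s)\ge e^{-2\eta}h_i(y)$ for $s\in[0,\eta]$. The two statements follow by integration.
\end{proof}

\subsection{Covers and Cuts}

Given the current estimates, we want to find a distribution over solutions that matches them, or an instance which shows that they are too low.

\begin{definition}
A \emph{cover} is a list $C^1,\dots,C^M\in\CC$ such that
\[
\frac1M\sum_{s=1}^Mg_i(y,C^s)\le e^{3\eta}\alpha\,h_i(y)\qquad\text{for all } i\in I_t,\ y\in Y .
\]
A \emph{cut} is an oracle input $(w_i,y_i)_{i\in I}$ together with an answer $C$ of the oracle such that
\[
\sum_{i\in I}w_ig_i(y_i,C)>e^{2\eta}\alpha\sum_{i\in I}w_ih_i(y_i).
\]
\end{definition}

Algorithm~\ref{alg:cover} simulates an adversary that searches for a cut by gradient ascent. If the search fails, the answers of the oracle form a cover. The adversary must keep some weight on every cell under consideration. This makes the number of steps independent of the scales of the cells.

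\begin{algorithm}[ht]
\caption{\textsc{Cover-or-Cut}$(I_t)$}\label{alg:cover}
\DontPrintSemicolon
\KwIn{The live cells and their states.}
\KwOut{A cover or a cut; see Lemma~\ref{lem:cover}.}
Set $I\gets\{i\in I_t\mid\gamma\Psi_i<H\}$ and $n\gets|I|$\;
\lIf{$n=0$}{\Return a list that consists of one arbitrary solution}
Set $U\gets4n/(\eta\gamma)$ and $M\gets\lceil9n^4U^4/\gamma^2\rceil$\;
Set $\omega_i^1\gets1$ and $y_i^1\gets0$ for all $i\in I$\;
\For{$s=1,\dots,M$}{
Call the oracle with weights $\omega_i^s/\Psi_i$ and points $y_i^s$, $i\in I$, and let $C^s$ be its answer\;
Define $f_i^s(y)=\big(e^{-2\eta}\alpha^{-1}g_i(y,C^s)-h_i(y)\big)/\Psi_i$ for $i\in I$\;
\lIf{$\sum_{i\in I}\omega_i^sf_i^s(y_i^s)>0$}{\Return this call as a cut}
For each $i\in I$, obtain $y_i^{s+1}$ by a gradient step in $Y$ for $f_i^s$, with $D=2$ and $L=3nU/\gamma$\;
Obtain $\omega^{s+1}$ by a gradient step in $[1,U]^I$ for $\omega\mapsto\sum_i\omega_if_i^s(y_i^s)$, with $D=U\sqrt n$ and $L=2n^{3/2}U$\;
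}
\Return $C^1,\dots,C^M$\;
\end{algorithm}

\begin{lemma}\label{lem:cover}
Algorithm~\ref{alg:cover} returns a cover or a cut, whether or not the answers of the oracle are correct.
\end{lemma}

\begin{proof}
The test inside the loop is the defining inequality of a cut. So suppose that a list is returned. For $i\in I_t\setminus I$ we have $g_i(y,C)\le H\le\gamma\Psi_i\le h_i(y)$ for all $y\in Y$ and $C\in\CC$. It remains to consider $i\in I$.

We first check the bounds on the gradients. On $Y$ we have $f_i^s\ge-2$. Since $\sum_i\omega_i^sf_i^s(y_i^s)\le0$ and $1\le\omega_i^s\le U$, it follows that $f_i^s(y_i^s)\le2(n-1)U$. Thus the gradient with respect to $\omega$ has norm at most $2n^{3/2}U$. The function $G=f_i^s+h_i/\Psi_i$ is concave and non-negative on $B$, and $G(y_i^s)\le2nU$. If $p\ne0$ is a supergradient of $G$ at $y_i^s$, then
\[
0\le G\big(y_i^s-\gamma p/\norm p\big)\le G(y_i^s)-\gamma\norm p .
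\]
So $\norm p\le2nU/\gamma$. The gradient of $h_i/\Psi_i$ has norm at most $1$, and hence the supergradient of $f_i^s$ has norm at most $3nU/\gamma$.

Let $\bar f_i=\frac1M\sum_sf_i^s(y_i^s)$. We apply Theorem~\ref{thm:oga} to the weights and compare with the vector that is $U$ in coordinate $i$ and $1$ elsewhere. This gives
\[
U\bar f_i-2(n-1)\le\frac{2n^2U^2}{\sqrt M}\le2,
\]
so $\bar f_i\le2n/U=\eta\gamma/2$. Next we apply Theorem~\ref{thm:oga} to the points $y_i^s$. For every $y\in Y$,
\[
\frac1M\sum_sf_i^s(y)\le\bar f_i+\frac{6nU}{\gamma\sqrt M}\le\bar f_i+\frac{2}{nU}\le\eta\gamma .
\]
By the definition of $f_i^s$ and since $\gamma\Psi_i\le h_i(y)$, we get $\frac1M\sum_sg_i(y,C^s)\le e^{2\eta}\alpha(1+\eta)h_i(y)\le e^{3\eta}\alpha h_i(y)$.
\end{proof}

\subsection{The Learner}

The learner raises its estimates at the points of every cut, and it lowers them at every real point.

\begin{algorithm}[ht]
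\caption{\textsc{Learner}, round $t$}\label{alg:learner}
\DontPrintSemicolon
\While{\textup{\textsc{Cover-or-Cut}}$(I_t)$ returns a cut with input $(w_i,y_i)_{i\in I}$}{
Shift every $i\in I$ by $\lambda_i=\eta w_i/\max_{l\in I}w_l$ at $y_i$\;
}
Output a uniformly random element $C_t$ of the cover\;
Receive $i_t$ and $y_t$, and shift cell $i_t$ by $-\eta$ at $y_t$\;
\end{algorithm}

If the oracle is randomized, each call is repeated and the cheapest answer is kept. The number of repetitions is given in the proof below.

\begin{theorem}[Learning with an approximation oracle]\label{thm:learn}
Let $J=I_1\cup\dots\cup I_T$. For every $C^*\in\CC$ and every choice of majorants $(h_i^*)_{i\in J}$ for $C^*$, Algorithm~\ref{alg:learner} satisfies
\[
\E\sum_{t=1}^Tg_{i_t}(y_t,C_t)\le e^{5\eta}\alpha\bigg(\sum_{t=1}^Th_{i_t}^*(y_t)+\frac1\eta\sum_{i\in J}A_i\Big(2+\ln\frac{A_i}{\rho_i}\Big)+\frac2\eta\bigg).
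\]
The number of oracle calls, evaluations and vector operations in round $t$ is polynomial in $|I_t|$, $1/\eta$, $1/\gamma$, $\log(2Ht)$ and $\max_{i\in I_t}\log(2H/\rho_i)$.
\end{theorem}

\begin{proof}
We start with the running time. At all times,
\begin{equation}\label{eq:range}
\rho_i/(13\alpha)\le\Psi_i\le3H/\gamma .
\end{equation}
Indeed, the initial value $e\rho_i$ lies in this range. A cell is only raised when $\Psi_i<H/\gamma$, and then by a factor of at most $e^{2\eta}\le3$. It is only lowered directly after a cover was found. At that time, the cover inequality at $y=0$ gives $\rho_i\le e^{3\eta}\alpha\Psi_i$. The shift loses a factor of at most $e^{2\eta}$, and $e^{5\eta}\le13$.

By Lemma~\ref{lem:shift}, every cut increases $\sum_{i\in I_t}\ln\Psi_i$ by at least $\gamma\eta$. So round $t$ has at most $\sum_{i\in I_t}\ln\big(39\alpha H/(\gamma\rho_i)\big)/(\gamma\eta)$ cuts. This gives a polynomial bound $Z_t$ on the number of calls, which is known before the round starts. We repeat each call $\lceil\log_2(3H|I_t|Z_tt^2/\gamma)\rceil$ times. Then the probability that some call of round $t$ ends with an incorrect answer is at most $\gamma/(3H|I_t|t^2)$.

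To bound the loss, we use the potential
\[
\Phi=\sum_{i\in J}\big(\Psi_i-A_ib_i-\ip{u_i}{\theta_i}\big).
\]
A shift of cell $i$ by $\lambda$ at $y$ changes $\Phi$ by the change of $\Psi_i$ minus $\lambda h_i^*(y)$.

Consider a cut whose answer $C$ is correct. The $\lambda_i$ are proportional to the $w_i$, so
\[
e^{2\eta}\sum_{i\in I}\lambda_ih_i(y_i)<\frac1\alpha\sum_{i\in I}\lambda_ig_i(y_i,C)\le\sum_{i\in I}\lambda_ig_i(y_i,C^*)\le\sum_{i\in I}\lambda_ih_i^*(y_i).
\]
By Lemma~\ref{lem:shift}, such a cut does not increase $\Phi$. Even if some answers are incorrect, all cuts of round $t$ together increase $\Phi$ by at most $3H|I_t|/\gamma$, because of~\eqref{eq:range} and $h_i^*\ge0$. Thus their expected contribution is at most $1/t^2$, and these contributions sum to less than $2$.

Let $\ell_t$ be the value of $h_{i_t}(y_t)$ when $C_t$ is drawn. The last step of round $t$ changes $\Phi$ by at most $\eta h_{i_t}^*(y_t)-\eta e^{-2\eta}\ell_t$.

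Initially, $\Phi=\sum_ie\rho_i\le3\sum_iA_i$. By~\eqref{eq:majorant}, we always have
\[
A_ib_i+\ip{u_i}{\theta_i}\le A_i(b_i+\norm{\theta_i})\le A_i\ln(\Psi_i/\rho_i).
\]
The function $\Psi\mapsto\Psi-A_i\ln(\Psi/\rho_i)$ is minimized at $\Psi=A_i$. Hence $\Phi\ge\sum_i\big(A_i-A_i\ln(A_i/\rho_i)\big)$ at all times. Summing the changes of $\Phi$, we obtain
\[
\eta e^{-2\eta}\,\E\sum_t\ell_t\le\eta\sum_th_{i_t}^*(y_t)+\sum_{i\in J}A_i\Big(2+\ln\frac{A_i}{\rho_i}\Big)+2 .
\]
Finally, $C_t$ is drawn from a cover, so $\E\,g_{i_t}(y_t,C_t)\le e^{3\eta}\alpha\,\E\,\ell_t$.
\end{proof}

\section{Choosing the Scales}\label{sec:balls}

Our cells will approximate distances up to a small fraction of their radius. With a single radius, this would cause an error proportional to $T$. We therefore maintain balls of different radii and assign every input point to one of them. The radii should be small enough to be charged to $\opt$. At the same time there should be few balls, because Theorem~\ref{thm:learn} has an additive term for every cell.

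A ball $v$ has a center $a(v)\in B$, a level $j(v)\ge0$ and the radius $r(v)=2^{-j(v)}$. A \emph{root} is a ball of level $0$ centered at the origin. At the start there is one root and no other ball. Algorithm~\ref{alg:balls} has a parameter $\beta\in(0,1/4]$. The probability in its third line is at most $1$, since $(j+1)^22^{-j}\le9/4$ for all integers $j\ge0$.

\begin{algorithm}[ht]
\caption{\textsc{Update-Balls}$(x_t)$}\label{alg:balls}
\DontPrintSemicolon
Let $v_t$ be the oldest among the balls of highest level that contain $x_t$, and set $j_t\gets j(v_t)$, $r_t\gets r(v_t)$\;
\If{$r_t\ge t^{-2}$}{
With probability $\beta(j_t+1)^2r_t^z$, open a ball of level $j_t+1$ with center $x_t$\;
}
\If{there are $4k(j_t+1)^2$ balls of level $j_t+1$}{
Delete all balls and open a new root\;
}
\end{algorithm}

From now on, $C^*$ is an optimal solution for $x_1,\dots,x_T$, and $D_t=\dist(x_t,C^*)$. We may assume $C^*\subset B$, because projecting a center onto $B$ does not increase its distance to any point of $B$. Define
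\[
S=\sum_{t=1}^Tr_t^z,\qquad W=\sum_v\big(j(v)+1\big)\big(r(v)^z+\dist^z(a(v),C^*)\big),
\]
where $v$ ranges over all balls that are opened until the end of round $T$, including the roots.

\begin{lemma}\label{lem:balls}
In round $t$ there are $O(k\log^3(2t))$ balls, and each has radius at least $1/(2t^2)$. Furthermore,
\[
\E S\le32\opt+5k/\beta\qquad\text{and}\qquad\E W\le346\beta\opt+55k .
\]
\end{lemma}

\begin{proof}
The first statement holds because the levels are at most $2\log_2t+1$ and there are at most $4kj^2$ balls of level $j\ge1$.

A \emph{phase} is the lifetime of a root. Let $P$ be the number of roots, and let $\chi_t\in\{0,1\}$ indicate whether a ball is opened in the third line in round $t$. Given the earlier rounds, the expectation of $\chi_t/(j_t+1)^2$ is $\beta r_t^z$ if $r_t\ge t^{-2}$, and $0$ otherwise. Every completed phase contributes at least $4k$ to $\sum_t\chi_t/(j_t+1)^2$. Therefore
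\begin{equation}\label{eq:phases}
\E P\le1+\frac{\beta}{4k}\,\E S .
\end{equation}

The rounds with $D_t>r_t/4$ contribute at most $16\opt$ to $S$, and the rounds with $r_t<t^{-2}$ contribute at most $2$. Call the remaining rounds \emph{critical}. Whether a round is critical is determined before its coin is tossed. Suppose that a critical round $t$ opens a ball, and let $c\in C^*$ be the center nearest to $x_t$. The new ball has radius $r_t/2$, so it contains every point within distance $r_t/4$ of $c$. For the rest of the phase, there is thus no critical round of level $j_t$ with nearest center $c$. This shows that
\[
\sum_{t\text{ critical}}\frac{\chi_t}{(j_t+1)^2}\le P\cdot k\sum_{j\ge0}\frac1{(j+1)^2}\le2kP .
\]
Taking expectations, the critical rounds contribute at most $(2k/\beta)\E P$ to $\E S$. With~\eqref{eq:phases} we get
\[
\E S\le16\opt+2+2k/\beta+\E S/2 .
\]
Since $S\le T$ and $4\le k/\beta$, the bound on $\E S$ follows. In turn, \eqref{eq:phases} gives $\E P\le9/4+8\beta\opt$.

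Every root contributes at most $2$ to $W$. A ball opened at $x_t$ contributes at most $(j_t+2)(r_t^z+D_t^z)$. As $(j+2)(j+1)^22^{-j}\le10$ for all integers $j\ge0$, we obtain
\[
\E W\le2\,\E P+10\beta(\E S+\opt)\le346\beta\opt+55k. \qedhere
\]
\end{proof}

\section{Cells for Euclidean Clustering}\label{sec:cells}

We now divide each ball into cells in the sense of Definition~\ref{def:cell}. Then we construct the oracle and the majorants. Let $\delta\le1/4$ be the reciprocal of a positive integer, and set
\[
\gamma=\delta/2,\qquad m=\lceil\delta^{-2}\ln(2k/\delta^2)\rceil,\qquad N=(1+1/\delta)\,2^m .
\]
The Gaussian vectors $\xi_1,\dots,\xi_m$ are drawn once, at the start. Algorithm~\ref{alg:balls} does not use them. The set $\CC$ consists of all nonempty sets of at most $k$ points in $3B$.

\begin{definition}[Cells of a ball]
Let $v$ be a ball with center $a$ and radius $r$. Its cells are the $N$ triples $i=(v,R,\zeta)$ with $R\in\{\delta r,2\delta r,\dots,(1+\delta)r\}$ and $\zeta\in\{-1,1\}^m$. For $y\in B$ and $c\in\R^d$, let
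\begin{align}
q_i(y,c)&=R^2-2R\ip{y}{c-a}+\norm{c-a}^2\label{eq:affine}\\
&=\norm{a+Ry-c}^2+R^2(1-\norm y^2).\label{eq:offset}
\end{align}
We set $g_i(y,C)=\min_{c\in C}q_i(y,c)^{z/2}$ and $\rho_i=\gamma^3r^z$.
\end{definition}

One can read $q_i(y,c)$ as the mean squared distance to $c$ of a distribution on the sphere of radius $R$ around $a$ whose centroid is $a+Ry$. By~\eqref{eq:affine} it is affine in $y$, and by~\eqref{eq:offset} it is non-negative. Since $z\le2$, the function $g_i(\cdot,C)$ is a minimum of concave functions and hence concave. For $y\in Y$ and $c\in3B$ we have
\[
\gamma^3r^2\le q_i(y,c)\le(R+\norm{c-a})^2\le36 .
\]
So Definition~\ref{def:cell} is satisfied with $H=36$. A value and a supergradient can be computed in time $O(kd)$.

Let $a$ and $r$ be the center and radius of the ball $v_t$. We assign $x_t$ to the cell $i_t=(v_t,R,\zeta)$, where $\zeta$ is the sketch of $x_t-a$ and
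\[
R=\delta r\Big(\Big\lceil\frac{\norm{x_t-a}}{\delta r}\Big\rceil+1\Big),
\qquad\text{and we set}\qquad y_t=\frac{x_t-a}{R}.
\]
Then $\delta r\le R-\norm{x_t-a}\le2\delta r$ and $R\le(1+\delta)r$. This implies $y_t\in Y$, and~\eqref{eq:offset} gives
\begin{equation}\label{eq:real}
\norm{x_t-c}^2\le q_{i_t}(y_t,c)\le\norm{x_t-c}^2+5\delta r^2\qquad\text{for all } c\in\R^d .
\end{equation}
In particular, $\dist^z(x_t,C)\le g_{i_t}(y_t,C)$ for every $C\in\CC$, even if $C$ depends on the Gaussian vectors.

\subsection{The Oracle}

By~\eqref{eq:offset}, an oracle input is a clustering instance in which each point adds its own constant to all squared distances. For $k$-means the constants can be ignored. For $z<2$ we simulate them by spreading each point over more orthogonal directions than $k$ centers can make use of.

\begin{lemma}\label{lem:oracle}
An $e^{4\eta}\alpha$-oracle for $n$ cells can be implemented with one call to an $\alpha$-approximation algorithm for $(k,z)$-clustering. For $z=2$ the call has $n$ points in $\R^d$. For $z<2$ it has $nd'$ points in $\R^{d+d'}$, where $d'=\lceil k/\eta^2\rceil$.
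\end{lemma}

\begin{proof}
For a cell $i=(v,R,\zeta)$ with point $y_i$, let $p_i=a(v)+Ry_i\in3B$ and $\sigma_i=R\sqrt{1-\norm{y_i}^2}$. The objective of the oracle is
\[
F(C)=\sum_iw_i\big(\dist^2(p_i,C)+\sigma_i^2\big)^{z/2}.
\]
Projecting the centers onto $3B$ does not increase $F$, so it suffices to find centers in $\R^d$. For $z=2$, the function $F$ is the $k$-means cost of the weighted points $p_i$ plus a non-negative constant, and an $\alpha$-approximation for this cost is an $\alpha$-approximation for $F$.

For $z<2$, let $e_1,\dots,e_{d'}$ be the standard basis of $\R^{d'}$. We submit the points $(p_i,\sigma_ie_l)$ with weights $w_i/d'$. A solution $C'\times\{0\}$ has cost exactly $F(C')$. So with probability at least $1/2$, the returned solution $\hat C$ has cost at most $\alpha F(C')$ for all $C'\in\CC$. Let $C$ be the projection of $\hat C$ onto $\R^d$.

Call an index $l$ \emph{spoiled} if some center $(c,c')\in\hat C$ has $(c'_l)^2>\eta\norm{c'}^2$. There are at most $k/\eta\le\eta d'$ spoiled indices. If $l$ is not spoiled, then $\norm{\sigma_ie_l-c'}^2\ge(1-\eta)\sigma_i^2$ for every center $(c,c')$, because this bound holds for the squared distance from $\sigma_ie_l$ to the span of $c'$. It follows that the cost of $\hat C$ is at least $(1-\eta)^2F(C)\ge e^{-4\eta}F(C)$.
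\end{proof}

\subsection{Majorants for the Optimal Solution}

The majorants occur only in the analysis, so they may depend on the whole sequence. In each cell we choose one center of $C^*$ and replace the cost of this center by a tangent.

\begin{lemma}\label{lem:majorants}
Fix the coin tosses of Algorithm~\ref{alg:balls}. There are majorants $h_i^*$ for $C^*$, depending on $\xi_1,\dots,\xi_m$, with the following properties.
\begin{enumerate}
\item For every round $t\le T$,
\[
\E_\xi\,h_{i_t}^*(y_t)\le(1+16\delta)D_t^z+101\,\delta^{z/2}r_t^z .
\]
\item For every cell $i$ of every ball $v$,
\[
A_i\Big(2+\ln\frac{A_i}{\rho_i}\Big)\le\frac{40}{\gamma^2}\big(j(v)+1\big)\big(r(v)^z+\dist^z(a(v),C^*)\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a ball $v$ with center $a$, radius $r$ and level $j$, and let $D_a=\dist(a,C^*)$. Call a round $t$ with $v_t=v$ \emph{good} if $x_t=a$, or if the conclusion of Lemma~\ref{lem:sketch} holds for $x_t-a$ and $c-a$ for every $c\in C^*\setminus\{a\}$. These vectors do not depend on $\xi$. So a round fails to be good with probability at most $2ke^{-2m\delta^2}\le\delta^2$.

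Let $t$ and $t'$ be good rounds in the same cell $i=(v,R,\zeta)$. We claim that
\begin{equation}\label{eq:close}
|q_i(y_t,c)-q_i(y_{t'},c)|\le16\delta r\norm{c-a}\qquad\text{for all } c\in C^* .
\end{equation}
The left side equals $2|\ip{x_t-x_{t'}}{c-a}|$. It is zero if $c=a$. It is also zero if $R=\delta r$, since then $x_t=x_{t'}=a$. Otherwise, $x_t-a$ and $x_{t'}-a$ are nonzero, their norms are at most $r$, and these norms differ by at most $\delta r$. The two vectors have the same sketch, so their angles with $c-a$ differ by at most $2\pi\delta$. Hence $|\ip{x_t-x_{t'}}{c-a}|\le(1+2\pi)\delta r\norm{c-a}$, which proves~\eqref{eq:close}.

If cell $i$ has no good round, let $h_i^*$ be the constant $(2r+D_a)^z$. This is a majorant, because the center $c$ nearest to $a$ satisfies $q_i(y,c)\le(2r+D_a)^2$ on $B$. Otherwise, let
\[
Q_i=\min_{c\in C^*}\ \max\{q_i(y_t,c)\mid t\text{ is good and }i_t=i\},
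\]
and let $c_i$ attain the minimum. Then $0<Q_i\le(2r+D_a)^2$. We define
\[
h_i^*(y)=Q_i^{z/2}\Big(1-\frac z2+\frac z2\cdot\frac{q_i(y,c_i)}{Q_i}\Big).
\]
This function is affine, and it is a majorant by~\eqref{eq:tangent}. Every good round in the cell has $h_i^*(y_t)\le Q_i^{z/2}$. Using~\eqref{eq:majorant}, we obtain in both cases
\begin{equation}\label{eq:A}
A_i\le(2r+D_a)^z/\gamma .
\end{equation}

For the first property, let $t$ be a good round in cell $i$ and let $c\in C^*$ be nearest to $x_t$. Then $\norm{c-a}\le D_t+r$, and~\eqref{eq:real} and~\eqref{eq:close} yield
\[
Q_i\le D_t^2+5\delta r^2+16\delta r(D_t+r)\le(1+8\delta)D_t^2+29\delta r^2 .
\]
Thus $h_i^*(y_t)\le(1+8\delta)D_t^z+29\delta^{z/2}r^z$. If $t$ is not good, we use~\eqref{eq:majorant}, \eqref{eq:A} and $D_a\le D_t+r$ to get
\[
h_{i_t}^*(y_t)\le\frac4\delta(3r+D_t)^z\le\frac8\delta\,(9r^z+D_t^z).
\]
This case has probability at most $\delta^2$, so it adds at most $8\delta D_t^z+72\delta r^z$ to the expectation.

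For the second property, \eqref{eq:A} gives $A_i\le8(r^z+D_a^z)/\gamma$. Since $2r+D_a\le4$, it also gives $A_i/\rho_i\le16\cdot4^j/\gamma^4$, and therefore $2+\ln(A_i/\rho_i)\le5(j+1)/\gamma$.
\end{proof}

\section{Online Algorithms for \texorpdfstring{$k$}{k}-Means and \texorpdfstring{$k$}{k}-Median}\label{sec:main}

We are ready to put the three parts together. Given $\eps$, let $\delta$ be the largest reciprocal of a positive integer with $\delta^{z/2}\le\eps/13000$. Define $\gamma$, $m$ and $N$ as in Section~\ref{sec:cells}, and set
\[
\eta=\frac{\eps}{40},\qquad K=\frac{40N}{\eta\gamma^2},\qquad\beta=\frac{\eps}{1400K}.
\]

\begin{algorithm}[ht]
\caption{\textsc{Online-Clustering}$(k,z,\eps)$}\label{alg:main}
\DontPrintSemicolon
\KwIn{A sequence $x_1,x_2,\ldots\in B$ and an $\alpha$-approximation algorithm.}
\KwOut{Center sets $C_1,C_2,\dots$ that satisfy Theorem~\ref{thm:main}.}
Draw $\xi_1,\dots,\xi_m$ and open a root\;
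\For{$t=1,2,\dots$}{
Let $I_t$ be the set of all cells of the current balls\;
Output the set $C_t$ chosen by \textsc{Learner}, run with the $e^{4\eta}\alpha$-oracle of Lemma~\ref{lem:oracle}\;
Receive $x_t$, compute $v_t$, $i_t$ and $y_t$, and pass $i_t$ and $y_t$ to \textsc{Learner}\;
Run \textsc{Update-Balls}$(x_t)$ and discard the cells of deleted balls\;
}
\end{algorithm}

\begin{theorem}[From offline to online clustering]\label{thm:main}
Let $z\in[1,2]$ and $\eps\in(0,1/2]$, and suppose that we are given an $\alpha$-approximation algorithm for $(k,z)$-clustering. There is $\Delta=(k/\eps)^{O(\eps^{-4/z})}$ such that for all $d$, all $T$ and all $x_1,\dots,x_T\in B$, Algorithm~\ref{alg:main} satisfies
\[
\E\sum_{t=1}^T\dist^z(x_t,C_t)\le(1+\eps)\,\alpha\cdot\opt+\Delta .
\]
In round $t$ it makes $(\Delta\log(2t))^{O(1)}$ calls to the offline algorithm, each on $(\Delta\log(2t))^{O(1)}$ weighted points. Apart from these calls, it needs time and space $d\cdot(\Delta\log(2t))^{O(1)}$. For $z=2$, all calls are on points in $\R^d$.
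\end{theorem}

\begin{proof}
Fix the coin tosses of Algorithm~\ref{alg:balls} and the Gaussian vectors. This fixes the sequence $(I_t,i_t,y_t)$, so we can apply Theorem~\ref{thm:learn} with the ratio $e^{4\eta}\alpha$ and the majorants of Lemma~\ref{lem:majorants}. By~\eqref{eq:real}, the clustering loss is at most the loss of the learner. We now take the expectation, first over the Gaussian vectors and then over the coin tosses. This gives
\[
\E\sum_t\dist^z(x_t,C_t)\le e^{9\eta}\alpha\Big((1+16\delta)\opt+101\,\delta^{z/2}\,\E S+K\,\E W+\frac2\eta\Big).
\]
We insert the bounds of Lemma~\ref{lem:balls}. The coefficient of $\opt$ inside the parentheses becomes
\[
1+16\delta+3232\,\delta^{z/2}+346\beta K\le1+3248\,\delta^{z/2}+\frac\eps4\le1+\frac\eps2 .
\]
Moreover, $e^{9\eta}\le1+\eps/3$ and $(1+\eps/3)(1+\eps/2)\le1+\eps$. The remaining terms add up to
\[
e^{9\eta}\alpha\Big(\frac{505\,\delta^{z/2}k}{\beta}+55kK+\frac2\eta\Big)=O(kK).
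\]
Since $\delta=\Theta(\eps^{2/z})$ and $N=(k/\delta)^{O(\delta^{-2})}$, we can choose $\Delta=\Theta(kK)$.

By Lemma~\ref{lem:balls}, $|I_t|=O(Nk\log^3(2t))$, and every live cell has $\rho_i\ge\gamma^3/(4t^4)$. The bounds on the resources now follow from Theorem~\ref{thm:learn} and Lemma~\ref{lem:oracle}.
\end{proof}

Some offline algorithms are stated only for unweighted points with rational coordinates. They can be used as well, with a running time that is polynomial in $t$. To see this, fix $\eps$ and consider a call in round $t$. By~\eqref{eq:range}, the ratio of any two weights is $(kt)^{O(1)}$. So we can scale the weights and round them to integers of size $(kt)^{O(1)}$ with relative error $\eta$, and then replace them by copies. In Lemma~\ref{lem:oracle} we have $\sigma_i=\Omega(t^{-2})$. So we can round $p_i$ and $\sigma_i$ with error at most $\eta\sigma_i$, using $O(\log(2dt))$ bits per coordinate. Together these steps change each term of $F$ by a factor of $1\pm O(\eta)$, which is absorbed by rescaling $\eps$. With the algorithms cited in Section~\ref{sec:offline}, we obtain the following.

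\begin{corollary}\label{cor:ratios}
For every fixed $\eps>0$, there are online algorithms with time $(kdt)^{O(1)}$ in round $t$ and expected loss at most $(\alpha+\eps)\opt+k^{O(1)}$ in the following cases:
\begin{enumerate}
\item $k$-means with $\alpha=3+\ln2$;
\item $k$-median with $\alpha=2$;
\item $k$-means and $k$-median for constant $k$, with $\alpha=1$;
\item $k$-means for constant $d$, with $\alpha=1$.
\end{enumerate}
\end{corollary}

\subsection{The Ratio Cannot Be Improved}

The next reduction is that of~\cite{CGKR21}, preceded by a scaling step that turns its additive error into a relative one.

\begin{theorem}[From online to offline clustering]\label{thm:converse}
Let $c>0$ and $\eps\in(0,1/2]$ be constants. Suppose that an online algorithm runs in time $(kdt)^{O(1)}$ in round $t$ and has expected loss at most $\alpha\opt+(kd)^{O(1)}T^{1-c}$ on every sequence. Then unweighted $(k,z)$-clustering has a polynomial-time $(1+\eps)\alpha$-approximation algorithm.
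\end{theorem}

\begin{proof}
Consider an instance with $n$ points, of which more than $k$ are distinct. Farthest-first traversal~\cite{Gon85} finds $\tau>0$ and $k+1$ input points with pairwise distances at least $\tau$, such that every input point is within distance $\tau$ of one of the first $k$. Hence $(\tau/2)^z\le\opt\le n\tau^z$.

Let $L=8\alpha n\tau$, and join two points if their distance is at most $L$. Every connected component has diameter at most $nL$. Translate the $l$-th component so that one of its points lies at $4nLl\cdot e_1$. Different components are then still more than $L$ apart, and all points have norm at most $5n^2L$. In either instance, a solution of cost at most $4\alpha n\tau^z$ serves every point within distance $L/2$. So each of its centers serves at most one component, and translating the center with this component gives a solution for the other instance that is no more expensive. It thus suffices to approximate the translated instance. After scaling it into $B$, its optimal cost $\opt'$ is at least $(80\alpha n^3)^{-z}$.

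We run the online algorithm on $T$ independent uniform samples from this instance. The optimal cost of the sample has expectation at most $T\opt'/n$. Since $C_t$ is independent of $x_t$, its expected loss is $1/n$ times its expected cost on the instance. So the cheapest of $C_1,\dots,C_T$ has expected cost at most $\alpha\opt'+n(kd)^{O(1)}T^{-c}$. For a polynomial $T$, this is at most $(1+\eps/2)\alpha\opt'$. By Markov's inequality, the cost is at most $(1+\eps)\alpha\opt'$ with probability at least $\eps/3$. We repeat the experiment $O(1/\eps)$ times.
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:converse} together give the following.

\begin{corollary}\label{cor:threshold}
For every $z\in[1,2]$, the following three sets of numbers $\alpha$ have the same infimum:
\begin{enumerate}
\item the ratios of randomized polynomial-time approximation algorithms for $(k,z)$-clustering;
\item the $\alpha$ for which a polynomial-time online algorithm has expected loss at most $\alpha\opt+(kd)^{O(1)}T^{1-c}$ for some $c>0$;
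\item the $\alpha$ for which a polynomial-time online algorithm has expected loss at most $\alpha\opt+k^{O(1)}$.
\end{enumerate}
\end{corollary}

\subsection{Adaptive and Unbounded Inputs}\label{sec:extensions}

An \emph{adaptive} adversary chooses $x_t$ after it has seen $C_1,\dots,C_{t-1}$. It could learn the Gaussian vectors from these sets. A standard argument~\cite[Section~4.1]{CL06} removes this problem.

\begin{corollary}[Adaptive inputs]
If the running time of round $t$ is multiplied by $t$, then the expected loss against an adaptive adversary can be bounded by $(1+\eps)\alpha\,\E[\opt]+\Delta$.
\end{corollary}

\begin{proof}
In round $t$, we run Algorithm~\ref{alg:main} on $x_1,\dots,x_{t-1}$ from the start, with fresh randomness, and output its next set of centers. Given the history and $x_t$, this set has a distribution $\mu_t$ that depends only on $x_1,\dots,x_{t-1}$. Theorem~\ref{thm:main} says that
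\[
\sum_{t=1}^T\int\dist^z(x_t,C)\,d\mu_t(C)\le(1+\eps)\alpha\opt+\Delta
\]
for every sequence. We apply this to the sequence that occurs and take the expectation.
\end{proof}

Next we drop the assumption $x_t\in B$. As in~\cite{BIMD23}, the first point is then not charged.

\begin{corollary}[Unbounded inputs]
With the resources of Theorem~\ref{thm:main}, one can guarantee
\[
\E\sum_{t=2}^T\dist^z(x_t,C_t)\le(1+\eps)\alpha\opt+O(\Delta)\cdot D^z
\]
for every fixed sequence in $\R^d$, where $D$ is its diameter. For $z=2$, the right side is at most $(1+2\eps)\alpha\opt+\Delta^{O(1)}\Lambda$.
\end{corollary}

\begin{proof}
We keep a radius $R$, initially $0$, and run Algorithm~\ref{alg:main} scaled to the ball of radius $R$ around $x_1$. While $R=0$ we output $\{x_1\}$. When a point $x_t$ lies outside this ball, we set $R=2\norm{x_t-x_1}$ and start a new run in the next round. The radius more than doubles, and the loss in round $t$ is at most $(2R)^z$ for the new value of $R$. All radii are at most $2D$, so their $z$-th powers sum to $O(D^z)$. The optimal costs of the individual runs sum to at most $\opt$. This proves the first claim.

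Now let $z=2$ and $D>0$. Project everything onto the line through two input points at distance $D$. The projected input spans a segment of length $D$. The edges that join each point to its nearest predecessor form a connected graph. So every gap between consecutive projected points is contained in the projection of such an edge, and the squared lengths of the gaps sum to at most $\Lambda$.

Let $\ell=D/(3k+3)$. The segment contains an open interval of length $3\ell$ without a projected optimal center. If the middle third of this interval contains $\nu$ projected input points, then $\opt\ge\nu\ell^2$, and $\Lambda\ge\ell^2/(\nu+1)$ by the Cauchy--Schwarz inequality. For any integer $\kappa\ge1$, we distinguish $\nu\ge\kappa$ from $\nu<\kappa$ and obtain
\[
D^2\le9(k+1)^2\Big(\frac{\opt}{\kappa}+\kappa\Lambda\Big).
\]
The second claim follows by choosing $\kappa=\Theta(k^2\Delta/\eps)$.
\end{proof}

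\subsection{Discussion}

We have made no attempt to optimize constants, and the algorithm is not meant to be practical. The exponent of $k$ in $\Delta$ comes from the number of sketches. We do not know whether a reduction that preserves the ratio can have an additive term polynomial in both $k$ and $1/\eps$. The proof also needs $z\le2$ in an essential way, since for larger exponents the functions $g_i$ are not concave.

\end{document}
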